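\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\cE{\mathcal{E}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cO{\mathcal{O}}
\def\bE{\mathbf{E}}
\def\bF{\mathbf{F}}
\def\bQ{\mathbf{Q}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ch{\mathrm{ch}}
\def\rk{\mathrm{rk}}
\def\cl{\mathrm{cl}}
\def\Psef{\overline{\mathrm{Eff}}}

\numberwithin{equation}{section}

\title[$P$-positivity and blow-ups: a short proof]
{Polynomial positivity and stability:\\ short proofs for blow-ups and equivariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Delloque, Napame, Scarpa and Tipler on the $P$-positivity of the pull-back of a vector bundle to the blow-up of a point. It rests on one identity: the class to be tested on the blow-up is the pull-back of a positive class plus a multiple of a power of an ample class. The resulting constant is explicit and does not depend on the point. We also prove their equivariant criterion for asymptotic $P$-stability by a degeneration over $\PP^1$, with no Harder--Narasimhan or Jordan--H\"older filtration, and for every connected solvable affine group.
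\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The solvability of a curvature equation on a holomorphic vector bundle is often decided by inequalities between characteristic numbers. For the Hermitian Yang--Mills equation these inequalities are indexed by subsheaves, and for the $J$-equation by subvarieties \cite{Chen}. Both kinds occur for the $Z$-critical equations, which Dervan, McCarthy and Sektnan \cite{DMS} attached to the polynomial central charges of Bayer \cite{Bayer}.

Delloque, Napame, Scarpa and Tipler \cite{DNST} formulate the two conditions for a general polynomial equation, under the names $P$-stability and $P$-positivity. They prove a theorem on the behaviour of $P$-positivity under blow-ups, and two criteria for varieties with a group action. Our main purpose is to simplify the proof of the blow-up theorem. We prove the two criteria as well, and we use no result of \cite{DNST}.

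\subsection{Polynomial positivity conditions}

Throughout, $X$ is a smooth complex projective variety of dimension $n$, and subvarieties are irreducible. We write $a\cdot c=\int_X a\smile c$ for classes of complementary degrees, and $a\cdot V=a\cdot\cl(V)$. The \emph{pseudo-effective cone} $\Psef_k(X)\subset H^{n-k,n-k}(X,\R)$ is the closed convex cone spanned by the classes of the $k$-dimensional subvarieties.

A polynomial $P$ is given by its coefficients $\gamma_j\in H^{n-j,n-j}(X,\R)$, for $0\leq j\leq n$. Given a coherent sheaf $\cE$, let $p_k$ be the $(k,k)$-component of $(\gamma_0+\dots+\gamma_n)\smile\ch(\cE)$, and put
\[
P_V(\cE)=p_k\cdot V\qquad\text{for } V\subset X \text{ of dimension } k.
\]

\begin{definition}[\cite{DNST}]
Fix signs $\delta_0,\dots,\delta_{n-1}\in\{\pm1\}$. A reflexive sheaf $\cE$ is \emph{$P_\delta$-positive} if $P_X(\cE)=0$ and $\delta_kP_V(\cE)>0$ for all $1\leq k\leq n-1$ and all subvarieties $V$ of dimension $k$. It is \emph{uniformly $P_\delta$-positive} if $P_X(\cE)=0$ and $\delta_k\,p_k\cdot c>0$ for all $1\leq k\leq n-1$ and all non-zero $c\in\Psef_k(X)$. In both cases, the word \emph{strongly} means that $k=0$ is included.
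\end{definition}

\subsection{Pull-backs to a blow-up}

Suppose that $n\geq2$. Let $\pi\colon\tilde X\to X$ be the blow-up of a point $x$, and write $D$ for the exceptional divisor and for its class. For $\varepsilon\in\R^{n+1}$, let $\tilde P_\varepsilon$ be the polynomial on $\tilde X$ with coefficients $\pi^*\gamma_j+\varepsilon_jD^{n-j}$. The main theorem is the following.

\begin{theorem}[{\cite[Theorem 1.13]{DNST}}]\label{thm:blowup}
Let $\cE$ be a vector bundle on $X$ which is (strongly) uniformly $P_\delta$-positive. There exists $\eta>0$, depending only on $X$, $P$ and $\cE$, such that the following are equivalent for every $x\in X$ and every $\varepsilon$ with $\max_j|\varepsilon_j|<\eta$:
\begin{enumerate}
\item $\pi^*\cE$ is (strongly) $\tilde P_{\varepsilon,\delta}$-positive;
\item $\pi^*\cE$ is (strongly) uniformly $\tilde P_{\varepsilon,\delta}$-positive;
\item $\rk(\cE)\,\varepsilon_0=(-1)^n\varepsilon_n\int_X\ch_n(\cE)$, and $(-1)^k\delta_k\varepsilon_{n-k}>0$ for $1\leq k\leq n-1$.
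\end{enumerate}
\end{theorem}

In \cite{DNST} the constant $\eta$ is also allowed to depend on $x$. The proof there, which is the only one we know of, first splits the cohomology of $\tilde X$ and rephrases uniform positivity in terms of norms. It then compares the pseudo-effective cones of $X$ and $\tilde X$, so as to bound the exceptional component of a class $c$ by $\|\pi_*c\|$. It ends with three estimates and a separate treatment of the case $\pi_*c=0$.

We decompose the class $\tilde p_k$ attached to $\tilde P_\varepsilon$ and $\pi^*\cE$ instead of the classes on which it is tested. For a suitable ample class $A$ on $\tilde X$,
\[
\delta_k\tilde p_k=\pi^*q_k+t_kA^k,\qquad t_k=(-1)^k\delta_k\,\rk(\cE)\,\varepsilon_{n-k},
\]
where $q_k$ is a small perturbation of $\delta_kp_k$. Both the necessity and the sufficiency of $t_k>0$ can be read from this identity, which replaces all the steps above. The use of an ample class of the form $A=\pi^*H-D$ is borrowed from the theory of Seshadri constants, where it bounds the multiplicity of a subvariety by its degree \cite[\S5.1]{Laz}.

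\subsection{Equivariance}

Let $(P_r)_{r\in\R}$ be a family of polynomials. A torsion-free sheaf $\cE$ is \emph{asymptotically $P_r$-stable} if each saturated subsheaf $\cF$ with $0<\rk(\cF)<\rk(\cE)$ satisfies $P_{r,X}(\cF)<P_{r,X}(\cE)$ for $r\gg0$. The family is \emph{adapted to torsion-free sheaves} \cite{Del} if $P_{r,X}(\cF)<P_{r,X}(\cG)$ for $r\gg0$ whenever $\cG$ is torsion-free and $\cF\subsetneq\cG$ has torsion quotient. When a group acts, the \emph{equivariant} versions of stability and positivity test only invariant subsheaves and invariant subvarieties.

\begin{theorem}\label{thm:stab}
Let a connected solvable affine algebraic group $G$ act on $X$, let $\cE$ be a $G$-equivariant torsion-free sheaf, and let $(P_r)$ be adapted to torsion-free sheaves. Then asymptotic $P_r$-stability of $\cE$ is equivalent to its equivariant version.
\end{theorem}

For a torus and a reflexive sheaf, this is \cite[Theorem 1.11]{DNST}. It is obtained there by running Kool's argument \cite{Kool} with the Harder--Narasimhan and Jordan--H\"older filtrations of \cite{Del}. The variant for slope stability in \cite[Theorem 2.1]{BDGP} likewise goes through the maximal destabilising subsheaf and the socle. We simply move a subsheaf to an invariant one with the same Chern character.

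Such degenerations are classical. For cycles they go back to Hirschowitz \cite{Hir}, see also \cite{Brion,FMSS}. For slope stability, the reduction to invariant subsheaves is already discussed by Knutson and Sharpe \cite{KS}, and Hada \cite{Hada} replaces a submodule by a torus-invariant one of the same rank and no smaller slope in a Sasakian setting. Our point is only that degeneration suffices for Theorem~\ref{thm:stab}. Applied to ideal sheaves, it also gives the remaining criterion.

\begin{theorem}[{\cite[Theorem 1.9]{DNST}}]\label{thm:pos}
Let $G$ be as in Theorem~\ref{thm:stab}. For any reflexive sheaf on $X$, (strong) $P_\delta$-positivity is equivalent to its equivariant version.
\end{theorem}

In \cite{DNST} this is deduced from the known result on cycles. Our argument amounts to reproving that result in cohomology, so we include it for completeness and claim no simplification.

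\subsection*{Organisation of the paper}
Section~\ref{sec:blowups} contains the whole proof of Theorem~\ref{thm:blowup}. Theorems~\ref{thm:stab} and~\ref{thm:pos} are proved in Section~\ref{sec:equiv}, which can be read independently.

\section{\texorpdfstring{$P$}{P}-positivity on a blow-up}\label{sec:blowups}

\subsection{Ample classes}

Fix a very ample line bundle $L$ on $X$, and set
\[
H=2c_1(L),\qquad A=\pi^*H-D.
\]
The class $A$ is ample for every $x$. Indeed, the sections of $L$ vanishing at $x$ generate $L\otimes\mathfrak m_x$. They therefore embed $\tilde X$ in some $X\times\PP^m$, with $\cO(1)$ restricting to $\pi^*L(-D)$, and $A$ is the restriction of $c_1(L\boxtimes\cO(1))$.

We need one standard fact, whose analogue on arbitrary projective varieties can be found in \cite{FL}.

\begin{lemma}\label{lem:ample}
Every non-zero $c\in\Psef_k(\tilde X)$ satisfies $A^k\cdot c>0$.
\end{lemma}

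\begin{proof}
Take a K\"ahler form $\omega\in A$ and, by Poincar\'e duality, a closed real $(k,k)$-form $\beta$ with $[\beta]\cdot c>0$. The complex $k$-planes tangent to $\tilde X$ form a compact set, so $C\omega^k-\beta$ is positive on all of them for some $C>0$. Its integral over any $k$-dimensional subvariety is then positive, and hence $CA^k\cdot c\geq[\beta]\cdot c>0$.
\end{proof}

\subsection{Positivity of the pull-back}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
As $\pi$ is constant on $D$, we have $D\smile\pi^*a=0$ for every class $a$ of positive degree. Mixed terms thus vanish when we expand $A^k$, or the $(k,k)$-component $\tilde p_k$ of $\sum_j(\pi^*\gamma_j+\varepsilon_jD^{n-j})\smile\pi^*\ch(\cE)$. For $1\leq k\leq n$ we get
\begin{equation}\label{eq:expand}
\begin{split}
A^k&=\pi^*H^k+(-1)^kD^k,\\
\tilde p_k&=\pi^*\big(p_k+\varepsilon_n\ch_k(\cE)\big)+\rk(\cE)\,\varepsilon_{n-k}D^k.
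\end{split}
\end{equation}
Since $\int_Xp_n=0$ and $\int_{\tilde X}D^n=(-1)^{n-1}$, the normalisation $\int_{\tilde X}\tilde p_n=0$ required in (1) and (2) is the equality in (3). In the strong case $\gamma_n\neq0$, and we take $\eta\leq|\gamma_n|$. Then $\tilde p_0=\rk(\cE)(\gamma_n+\varepsilon_n)$ has the sign of $p_0=\rk(\cE)\gamma_n$, so the conditions for $k=0$ in (1) and (2) hold.

Now let $1\leq k\leq n-1$ and $t_k=(-1)^k\delta_k\,\rk(\cE)\,\varepsilon_{n-k}$. Eliminating $D^k$ from \eqref{eq:expand} gives
\begin{equation}\label{eq:identity}
\delta_k\tilde p_k=\pi^*q_k+t_kA^k,\qquad\text{where}\quad q_k=\delta_kp_k+\delta_k\varepsilon_n\ch_k(\cE)-t_kH^k.
\end{equation}
The class $q_k$ does not involve $x$. As $\varepsilon\to0$ it tends to $\delta_kp_k$, which by hypothesis is positive on the compact set of unit vectors of $\Psef_k(X)$, for any fixed norm. Choose $\eta$ so small that each $q_k$ is non-negative on $\Psef_k(X)$ when $\max_j|\varepsilon_j|<\eta$.

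For a $k$-dimensional subvariety $V\subset\tilde X$, the cycle $\pi_*V$ is zero if $V\subset D$, and is $\pi(V)$ otherwise. So \eqref{eq:identity} and the projection formula yield
\begin{equation}\label{eq:ineq}
\delta_k\,\tilde p_k\cdot V\ \geq\ t_k\,A^k\cdot V,\qquad\text{with equality if } V\subset D.
\end{equation}

\noindent\framebox{$1\Rightarrow3$} Take for $V$ a $k$-plane in $D\cong\PP^{n-1}$. The equality in \eqref{eq:ineq} gives $t_k>0$.

\smallskip

\noindent\framebox{$3\Rightarrow2$} By linearity and continuity, $\delta_k\,\tilde p_k\cdot c\geq t_k\,A^k\cdot c$ for all $c\in\Psef_k(\tilde X)$. As $t_k>0$, the right-hand side is positive for $c\neq0$ by Lemma~\ref{lem:ample}.

\smallskip

\noindent\framebox{$2\Rightarrow1$} The class of a subvariety is pseudo-effective and non-zero.
\end{proof}

\begin{remark}
The constant is explicit. Letting $V$ range over the subvarieties of $X$ of all dimensions $1\leq k\leq n-1$, put
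\[
a=\inf_V\frac{\delta_kP_V(\cE)}{H^k\cdot V},\qquad b=\sup_V\frac{|\ch_k(\cE)\cdot V|}{H^k\cdot V}.
\]
The proof of Lemma~\ref{lem:ample} applies to $(X,H)$, so $a>0$ and $b<\infty$ by compactness. As $q_k\cdot V\geq\big(a-(b+\rk(\cE))\eta\big)H^k\cdot V$, one may take $\eta=a/(b+\rk(\cE))$. In the strong case one takes the minimum of this number and $|\gamma_n|$.
\end{remark}

\section{Invariant subsheaves and subvarieties}\label{sec:equiv}

In this section a connected solvable affine algebraic group $G$ acts on $X$. A coherent subsheaf of a $G$-equivariant sheaf is \emph{invariant} if every $g\in G$ maps it to itself. Since $G$ is reduced, this is the same as being an equivariant subsheaf.

\subsection{Degeneration of a subsheaf}

The next lemma is an instance of Borel's fixed point theorem on a Quot scheme. We give a direct proof that uses neither.

\begin{lemma}\label{lem:degen}
Let $\cE$ be a $G$-equivariant coherent sheaf. For every coherent subsheaf $\cF\subset\cE$ there is an invariant coherent subsheaf $\cF'\subset\cE$ with $\ch(\cF')=\ch(\cF)$.
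\end{lemma}

\begin{proof}
We use induction on $\dim G$, the trivial group being clear. Write $G=NS$, with $N$ a closed connected normal subgroup of codimension one and $S$ a subgroup isomorphic to $\C^*$ or $\C$. To see that this is possible, recall that $G=U\rtimes T$ with $U$ unipotent and $T$ a torus \cite[Theorem 10.6]{Borel}. If $T\neq1$, split off a factor of $T$. Otherwise, exponentiate a hyperplane of $\mathrm{Lie}(U)$ containing the derived algebra, and a complementary line. By induction, we may assume that $\cF$ is $N$-invariant.

View $S$ as an open subset of $\PP^1$. Its translations extend to $\PP^1$ and fix $\infty$. Let $\bE$ be the pull-back of $\cE$ to $\PP^1\times X$, and let $j\colon S\times X\to\PP^1\times X$ be the inclusion. By equivariance, the automorphism $\Phi(t,y)=(t,ty)$ of $S\times X$ lifts to $j^*\bE$. It carries the constant family with fibre $\cF$ to a subsheaf $\bF^\circ\subset j^*\bE$, whose quotient $\bQ^\circ$ is flat over $S$. Define the coherent sheaf
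\[
\bF=\ker\big(\bE\longrightarrow j_*\bQ^\circ\big).
\]
The quotient $\bE/\bF\subset j_*\bQ^\circ$ has no $\cO_{\PP^1}$-torsion, so it is flat over $\PP^1$. Hence $\bF$ is flat over $\PP^1$, and its fibres $\bF_t$ are subsheaves of $\cE$. A finite locally free resolution of $\bF$ restricts to one of each $\bF_t$, so $\ch(\bF_t)$ is independent of $t$. The fibre at the identity of $S$ is $\cF$, and we set $\cF'=\bF_\infty$.

For $s\in S$ and $\nu\in N$, the automorphisms $(t,y)\mapsto(st,sy)$ and $(t,y)\mapsto(t,\nu y)$ of $\PP^1\times X$ lift to $\bE$. Over $S$, conjugation by $\Phi$ turns them into $(t,y)\mapsto(st,y)$ and $(t,y)\mapsto(t,t^{-1}\nu t\,y)$. These preserve the constant family, the second because $N$ is normal. So the original automorphisms preserve $\bF^\circ$, and therefore $\bF$. They act on $\{\infty\}\times X$ as $s$ and $\nu$, which shows that $\cF'$ is invariant under $NS=G$.
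\end{proof}

\subsection{Stability and positivity}

In both theorems, only the passage from the equivariant condition to the ordinary one needs an argument.

\begin{proof}[Proof of Theorem~\ref{thm:stab}]
Let $\cF\subset\cE$ satisfy $0<\rk(\cF)<\rk(\cE)$, and let $\cF'$ be given by Lemma~\ref{lem:degen}. Its saturation $\cF''$, the preimage in $\cE$ of the torsion of $\cE/\cF'$, is invariant and has the same rank as $\cF$. For $r\gg0$,
\[
P_{r,X}(\cF)=P_{r,X}(\cF')\leq P_{r,X}(\cF'')<P_{r,X}(\cE).
\]
The three steps use, in order, the equality of Chern characters, adaptedness, and equivariant stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pos}]
Let $V\subset X$ be a subvariety. Lemma~\ref{lem:degen}, applied to the ideal sheaf of $V$ in $\cO_X$, gives an invariant closed subscheme $Z$ with $\ch(\cO_Z)=\ch(\cO_V)$. For any non-empty closed subscheme $W$, the first non-zero term of $\ch(\cO_W)$ is the sum of the classes of the top-dimensional components of $W$, counted with their multiplicities \cite[Example 18.3.11]{Fulton}. Therefore
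\[
\cl(V)=\sum_im_i\,\cl(Z_i),\qquad m_i>0,
\]
where the $Z_i$ are the top-dimensional components of $Z$, and $\dim Z_i=\dim V$. They are invariant because $G$ is connected. For any reflexive sheaf $\cE$ we get $P_V(\cE)=\sum_im_iP_{Z_i}(\cE)$, so the inequalities for the $Z_i$ imply the one for $V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bayer} A.~Bayer, \emph{Polynomial Bridgeland stability conditions and the large volume limit}, Geom. Topol. \textbf{13} (2009).

\bibitem{BDGP} I.~Biswas, A.~Dey, O.~Genc and M.~Poddar, \emph{On stability of tangent bundle of toric varieties}, arXiv:1808.08701.

\bibitem{Borel} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{Brion} M.~Brion, \emph{Vari\'et\'es sph\'eriques et th\'eorie de Mori}, Duke Math. J. \textbf{72} (1993).

\bibitem{Chen} G.~Chen, \emph{The J-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. \textbf{225} (2021).

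\bibitem{Del} R.~Delloque, \emph{Polynomial Bridgeland stability conditions on the category of coherent sheaves}, arXiv:2506.21939.

\bibitem{DNST} R.~Delloque, A.~Napame, C.~Scarpa and C.~Tipler, \emph{Polynomial stability conditions for vector bundles: positivity, equivariance and blow-ups}, arXiv:2506.23842.

\bibitem{DMS} R.~Dervan, J.~B.~McCarthy and L.~M.~Sektnan, \emph{$Z$-critical connections and Bridgeland stability conditions}, Camb. J. Math. \textbf{12} (2024).

\bibitem{FL} M.~Fulger and B.~Lehmann, \emph{Positive cones of dual cycle classes}, arXiv:1408.5154.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem{FMSS} W.~Fulton, R.~MacPherson, F.~Sottile and B.~Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. \textbf{4} (1995).

\bibitem{Hada} Y.~Hada, \emph{On the slope stability of vector bundles on Sasakian manifolds}, arXiv:2611.24183.

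\bibitem{Hir} A.~Hirschowitz, \emph{Le groupe de Chow \'equivariant}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{298} (1984).

\bibitem{KS} A.~Knutson and E.~Sharpe, \emph{Sheaves on toric varieties for physics}, arXiv:hep-th/9711036.

\bibitem{Kool} M.~Kool, \emph{Fixed point loci of moduli spaces of sheaves on toric varieties}, Adv. Math. \textbf{227} (2011).

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\end{thebibliography}

\end{document}
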